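\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}

\title{The Smallest Eigenvalue of Real Wishart Matrices with Even Topology via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest eigenvalue of $WW^T$, where $W$ is a real Gaussian $p\times(p+\nu)$ matrix and $\nu$ is even. Wirtz, Akemann, Guhr, Kieburg and Wegner expressed its distribution and the gap probability as Pfaffians whose size depends only on $\nu$, both at finite $p$ and at the hard edge. They used Grassmann integrals and bosonisation to construct skew-orthogonal polynomials for a weight containing a square root. We give a short elementary proof of their formulae, with all constants, for every $p$ and every even $\nu$. Integration by parts and antisymmetry determine the kernel of the Pfaffians up to one number, and an ordinary Gaussian integral supplies that number. No skew-orthogonal polynomials are constructed, and one formula for the kernel covers both parities of $p$. Its hard edge limit is the limit of a Riemann sum.

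\medskip
\noindent{\it keywords: real Wishart matrices, smallest eigenvalue, gap probability, Pfaffians, Laguerre kernel, hard edge}
\end{abstract}

\section{Introduction}

Real rectangular matrices $W$ with independent Gaussian entries entered statistics with Wishart's work on sample covariances~\cite{Wishart}. The eigenvalues of $WW^T$ form the real Wishart-Laguerre ensemble, which physicists call the chiral Gaussian orthogonal ensemble. Its smallest eigenvalue governs the condition number of $W$~\cite{Ed88}. It also models the lowest Dirac eigenvalue in QCD with two colours, where the difference $\nu$ of the two matrix dimensions is the topological charge~\cite{Jac}.

The form of the distribution of this eigenvalue depends on the parity of $\nu$. Edelman found a recursion for it, and closed expressions for $\nu\leq3$~\cite{Ed88,Ed91}. For odd $\nu$ a shift of the eigenvalues leads to an integer moment of the characteristic polynomial, and hence to a Pfaffian~\cite{NF98,DN01}. For even $\nu$ the moment has half-integer order. This case was solved by Wirtz, Akemann, Guhr, Kieburg and Wegner~\cite{PRL,WAGKW}, who moved the square root into the weight. They obtained the skew-orthogonal polynomials of the new weight by bosonisation, with a second family for odd matrix size, and took the hard edge limit of the resulting sums. Vidal Miranda~\cite{Vidal} later derived a determinant for the limiting gap probability by comparing known Painlev\'e V characterisations. That argument does not address finite matrices.

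Our aim is an elementary proof of the three main results of~\cite{WAGKW}. These are the gap probability~\eqref{E-final} and the distribution~\eqref{P-final} at finite size, and their limits~\eqref{E-lim} and~\eqref{P-lim}. We keep the shift of~\cite{NF98} and the weight of~\cite{PRL}, but we compute the kernel directly. It equals a first order differential operator applied to the classical Laguerre kernel, plus a single correction term. The proof of this fact, in subsection~\ref{sec:kernel}, replaces the Grassmann integrals, the bosonisation formula, the coset integrals and both families of polynomials in~\cite{WAGKW}.

Several ideas that we use are due to others. The operator that turns a skew product into a scalar product comes from Adler and van Moerbeke, see~\cite{AFNM}. The work closest in method is that of Mo~\cite{Mo} on the spiked real Wishart model. He applied this operator to a Laguerre weight with an extra inverse square root, and so expressed its skew-orthogonal polynomials through Laguerre polynomials. The use of the inverse moment matrix in place of such polynomials, and its comparison with a unitary kernel, go back to~\cite{TW,Widom,SV}. What we add is the explicit solution~\eqref{kernel}, its short verification, and the derivation of the results of~\cite{WAGKW} from it. The proof does not rely on any result of these papers. It takes as known only the joint eigenvalue density, the Pfaffian identities of de Bruijn and Jacobi, and textbook properties of special functions~\cite{DLMF}.

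In section~\ref{sec:problem} we define the quantities to be computed, and section~\ref{sec:pfaffian} contains the linear algebra behind the Pfaffians. The results at finite size are derived in section~\ref{sec:finite} and their limits in section~\ref{sec:limit}. We conclude in section~\ref{sec:conclusion}.

\section{Setting of the Problem}\label{sec:problem}

Let $W$ be a $p\times(p+\nu)$ matrix with independent standard real Gaussian entries. The ordered eigenvalues $0<x_1<\dots<x_p$ of $WW^T$ have the density~\cite{For10}
\begin{equation}\label{jpdf}
\frac{\Delta_p(x)}{Z_{p,\nu}}\prod_{i=1}^p x_i^{(\nu-1)/2}e^{-x_i/2},\qquad
Z_{p,\nu}=\frac{2^{p(p+\nu)/2}}{\pi^{p/2}}\prod_{j=1}^p\Gamma\Big(\frac j2\Big)\Gamma\Big(\frac{j+\nu}2\Big),
\end{equation}
where $\Delta_p(x)=\prod_{i<j}(x_j-x_i)$. For $t>0$ let $E_{p,\nu}(t)$ be the probability that $x_1>t$, and let $P_{p,\nu}(t)$ be the density of $x_1$. We put $\nu=2k$, and write $\ep=0$ for even $k$ and $\ep=1$ for odd $k$.

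For $\ga\in\{0,1\}$ and a polynomial $f(x)$ define
\begin{equation}\label{D-def}
w(x)=\frac{x^\ga e^{-x/2}}{\sqrt{x+t}},\qquad
D_n[f]=\int_{0<x_1<\dots<x_n}\Delta_n(x)\prod_{i=1}^n f(x_i)w(x_i)\,\dd x_i,
\end{equation}
with $D_0[f]=1$, and abbreviate $D_n=D_n[1]>0$. Shifting the integration variables by $t$ gives
\begin{equation}\label{shift}
E_{p,2k}(t)=\frac{e^{-pt/2}}{Z_{p,2k}}D_p[(x+t)^k]\Big|_{\ga=0},\qquad
P_{p,2k}(t)=\frac{t^{k-1/2}e^{-pt/2}}{Z_{p,2k}}D_{p-1}[(x+t)^k]\Big|_{\ga=1}.
\end{equation}
In the second formula $x_1=t$ is fixed, and the factors $x_i-x_1$ of $\Delta_p$ account for $\ga=1$.

The answer will be built from the averages of one and of two characteristic polynomials. For $l\geq2$ we always write $m=l-2$, and we set
\begin{equation}\label{K-def}
Q_m(y)=\frac{D_m[x-y]}{m!\,D_m},\qquad
\K_l(y,z)=(y-z)\frac{D_m[(x-y)(x-z)]}{D_l}.
\end{equation}
If $[z^j]$ denotes the coefficient of $z^j$, these definitions show that
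\begin{equation}\label{top}
[y^m]\,Q_m(y)=\frac{(-1)^m}{m!},\qquad
[z^{m+1}]\,\K_l(y,z)=(-1)^{m+1}\frac{m!\,D_m}{D_l}\,Q_m(y).
\end{equation}
The matrix entries used in~\cite[section 4.4]{WAGKW} are the derivatives
\begin{equation}\label{Xi-def}
\xi_a=t^{2\ga+a}(-\partial_y)^aQ_m(y)\Big|_{y=-t},\qquad
\Xi_{ab}=t^{2\ga+a+b+1}(-\partial_y)^a(-\partial_z)^b\K_l(y,z)\Big|_{y=z=-t}.
\end{equation}
With $0\leq a,b\leq k-1$, we denote their Pfaffian by
\begin{equation}\label{Pi-def}
\Pi_k^{(\ga,l)}=\pf[\Xi_{ab}]\quad(k\text{ even}),\qquad
\Pi_k^{(\ga,l)}=\pf\begin{bmatrix}\Xi_{ab}&\xi_a\\-\xi_b&0\end{bmatrix}\quad(k\text{ odd}).
\end{equation}
The empty Pfaffian equals $1$, so $\Pi_0^{(\ga,l)}=1$ for every $l\geq0$.

\section{Pfaffian Structure and the Inverse Moment Matrix}\label{sec:pfaffian}

Averages of products of characteristic polynomials are known to be Pfaffians for general weights~\cite{NF98,BS}. We include a derivation, since it also yields the property of $\K_l$ that we need. Let
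\begin{equation}
\langle f,g\rangle=\int_0^\infty\!\!\int_0^\infty \sgn(y-x)f(x)g(y)w(x)w(y)\,\dd x\,\dd y .
\end{equation}
The moment matrix of polynomials $f_0,\dots,f_{n-1}$ is the antisymmetric matrix $[\langle f_i,f_j\rangle]$. For odd $n$ we border it by a last column with entries $\int_0^\infty f_iw\,\dd x$ and the corresponding last row. De Bruijn's formula~\cite{dB} says that its Pfaffian is
\begin{equation}\label{deBruijn}
\int_{0<x_1<\dots<x_n}\det[f_{j-1}(x_i)]_{i,j=1}^n\prod_{i=1}^n w(x_i)\,\dd x_i .
\end{equation}
Jacobi's identity~\cite[Eq.~(A.21)]{CSS} concerns the principal submatrices of an invertible antisymmetric matrix $M$. For an index set $J$ of even size it reads
\begin{equation}\label{Jacobi}
\pf M_{J^c}=\sgn(J)\,\pf M\,\pf(-M^{-1})_J,
\end{equation}
where $\sgn(J)$ is the sign of the shuffle that moves $J$ in front of its complement $J^c$.

Choose any numbers $\kappa_1,\kappa_2,\dots$ and put $e_j(x)=\prod_{a=1}^j(x-\kappa_a)$. Let $M$ be the moment matrix of $e_0,\dots,e_{l-1}$. By~\eqref{deBruijn} we have $\pf M=D_l>0$, so $C=M^{-1}$ exists. Now take $l=n+k+\ep$. As $l$ and $n$ have the same parity, the moment matrix of $e_k,\dots,e_{k+n-1}$ is a principal submatrix of $M$. Its Pfaffian is $D_n[e_k]$, because $\det[e_{k+j-1}(x_i)]=\Delta_n(x)\prod_i e_k(x_i)$. Thus~\eqref{Jacobi} gives
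\begin{equation}\label{minor}
D_n[e_k]=D_l\times\begin{cases}\pf(-C)_{\{0,\dots,k-1\}},&k\text{ even},\\[2pt]
(-1)^n\pf(-C)_{\{0,\dots,k-1,\,l-1\}},&k\text{ odd}.\end{cases}
\end{equation}

The entries of $C$ are the coefficients of the kernel,
\begin{equation}\label{K-inverse}
\K_l(y,z)=\sum_{a,b=0}^{l-1}C_{ab}\,e_a(y)e_b(z).
\end{equation}
Indeed, the right-hand side is invariant under a change of basis of the polynomials of degree less than $l$, so we may evaluate it with $\kappa_1=y$ and $\kappa_2=z$. Only the term $C_{01}(z-y)$ survives, and this equals $\K_l(y,z)$ by the case $k=2$ of~\eqref{minor}.

We draw two consequences. First, $MC=\mathbf 1$ gives the reproducing property
\begin{equation}\label{reproduce}
\langle f,\K_l(\cdot,z)\rangle=f(z)\qquad\text{if }\deg f<l\text{ and }\int_0^\infty fw\,\dd x=0 .
\end{equation}
The last condition removes the contribution of the border for odd $l$. It is not needed for even $l$.

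Second, when all $\kappa_a=-t$, Eq.~\eqref{K-inverse} is a Taylor expansion. By~\eqref{top} and~\eqref{Xi-def},
\[
-C_{ab}=-\frac{(-1)^{a+b}\,\Xi_{ab}}{a!\,b!\,t^{2\ga+a+b+1}},\qquad
-(-1)^nC_{a,l-1}=\frac{m!\,D_m}{D_l}\,\frac{(-1)^a\xi_a}{a!\,t^{2\ga+a}} .
\]
We insert this in~\eqref{minor} and extract the common factors of rows and columns. The signs multiply to $(-1)^{\lfloor k/2\rfloor+k(k-1)/2}=1$, and we obtain
\begin{equation}\label{moment}
D_n[(x+t)^k]=\frac{(N!)^\ep D_N}{\prod_{a=0}^{k-1}a!}\;t^{-k^2/2-\ga k-\ep(\ga-1/2)}\;\Pi_k^{(\ga,n+k+\ep)},\qquad N=n+k-\ep .
\end{equation}
It remains to compute $D_n$, $Q_m$ and $\K_l$.

\section{Calculation at Finite $p$}\label{sec:finite}

\subsection{Normalisation}

Tricomi's function is given, for $s,\tau>0$, by
\begin{equation}\label{Tricomi}
\U(s,\mu,\tau)=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}(1+r)^{\mu-s-1}e^{-\tau r}\,\dd r .
\end{equation}
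It enters through a Gaussian integral, which is the one step of the calculation in~\cite[section 4]{WAGKW} that we retain. Let $Y$ be a standard Gaussian $n\times d$ matrix with $d=n+2\ga+1$. By~\eqref{jpdf}, the ratio $D_n/Z_{n,2\ga+1}$ is the mean of
\[
\det(YY^T+t)^{-1/2}=t^{\ga+1/2}\det(Y^TY+t)^{-1/2}
=\frac{t^{\ga+1/2}}{(2\pi)^{d/2}}\int_{\mathbb R^d}e^{-t|h|^2/2-|Yh|^2/2}\,\dd h .
\]
The mean of $e^{-|Yh|^2/2}$ is $(1+|h|^2)^{-n/2}$. Polar coordinates with $r=|h|^2$ therefore give
\begin{equation}\label{Dn}
D_n=Z_{n,2\ga+1}\,2^{-n/2}\Big(\frac t2\Big)^{\ga+1/2}\U\Big(\ga+\frac{n+1}2,\ga+\frac32,\frac t2\Big).
\end{equation}
The duplication formula for $\Gamma$ shows that $Z_{m+2,\nu}=4\,m!\,(m+\nu)!\,Z_{m,\nu}$. From~\eqref{Tricomi} we read off $s\,\U(s+1,\mu,\tau)=\U(s,\mu,\tau)-\U(s,\mu-1,\tau)$. Hence
\begin{equation}\label{theta}
\frac{D_l}{D_m}=4\,m!\,(m+2\ga)!\,(1-\theta),\qquad
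\theta=\frac{\U\big(\ga+\frac{m+1}2,\ga+\frac12,\frac t2\big)}{\U\big(\ga+\frac{m+1}2,\ga+\frac32,\frac t2\big)}\in(0,1).
\end{equation}

\subsection{The Kernel}\label{sec:kernel}

We use the standard Laguerre polynomials $L_j^{(\alpha)}(x)=(-x)^j/j!+\dots$, which are set to zero for $j<0$. They are orthogonal for the weight $x^\alpha e^{-x}$ with squared norm $(j+\alpha)!/j!$, and $\partial_xL_j^{(\alpha)}=-L_{j-1}^{(\alpha+1)}$. We abbreviate
\begin{equation}\label{GH}
G_j=L_j^{(2\ga)},\qquad H_j=L_j^{(2\ga+1)}=G_j-G_j'=G_j+H_{j-1}.
\end{equation}
Thus the $H_j$ are orthogonal for $(f,g)=\int_0^\infty fg\,x^{2\ga+1}e^{-x}\dd x$. We also write $f\wedge g=f(y)g(z)-g(y)f(z)$.

Following~\cite{AFNM,Mo}, consider the operator
\begin{equation}
Af=\frac{\big(x(x+t)wf\big)'}{w}=x(x+t)f'+\Big[\Big(\ga+1-\frac x2\Big)(x+t)+\frac x2\Big]f ,
\end{equation}
which raises the degree of a polynomial by two. The function $x(x+t)wf$ vanishes at $0$ and at $\infty$. Therefore $\int_0^\infty(Af)w\,\dd x=0$ and
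\[
\langle Af,g\rangle=2\int_0^\infty x(x+t)w^2fg\,\dd x=2(f,g).
\]
The square root has cancelled. Applying~\eqref{reproduce} to $Af$ we find, for either parity of $l$,
\begin{equation}\label{linear}
\big(f,4\K_l(\cdot,z)\big)=2Af(z)\qquad\text{for }\deg f<m .
\end{equation}

One antisymmetric solution of this linear equation comes from the Laguerre kernel
\[
B(y,z)=\sum_{j=0}^m\frac{j!}{(j+2\ga)!}G_j(y)G_j(z),
\]
which reproduces polynomials of degree at most $m$ for the weight $y^{2\ga}e^{-y}$. Put
\begin{equation}\label{T}
T(y,z)=\big[(y+t)(1-\partial_y)-(z+t)(1-\partial_z)\big]B(y,z)
=\sum_{j=0}^m\frac{j!}{(j+2\ga)!}\big((x+t)H_j\big)\wedge G_j .
\end{equation}
To compute $(f,T(\cdot,z))$ for $\deg f<m$, we integrate the first term by parts, using $e^{-y}(1-\partial_y)B=-\partial_y(e^{-y}B)$. There are no boundary terms. In both terms $B$ then acts on a polynomial of degree at most $m$, so that
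\[
\big(f,T(\cdot,z)\big)=z^{-2\ga}\partial_z\big[z^{2\ga+1}(z+t)f(z)\big]-(z+t)(1-\partial_z)\big[zf(z)\big]=2Af(z).
\]

Now expand $4\K_l-T$ in the products $H_i(y)H_j(z)$ with $0\leq i,j\leq m+1$. By~\eqref{linear} and the last equation, no term with $i<m$ occurs. By antisymmetry, no term with $j<m$ occurs either. So the difference is a multiple of $H_m\wedge H_{m+1}=H_m\wedge G_{m+1}$, say with coefficient $\lambda\,(m+1)!/(m+2\ga)!$. Comparing the coefficients of $z^{m+1}$ with the help of~\eqref{top} and~\eqref{theta} gives
\[
Q_m=(1-\theta)(G_m+\lambda H_m).
\]
Since $Q_m$, $G_m$ and $H_m$ have the same leading coefficient, $\lambda=\theta/(1-\theta)$. We have proved, for all $l\geq2$,
\begin{equation}\label{kernel}
\boxed{\;Q_m=G_m+\theta H_{m-1},\qquad
4\K_l=T+\frac{(m+1)!}{(m+2\ga)!}\,\frac{\theta}{1-\theta}\,H_m\wedge G_{m+1}.\;}
\end{equation}

\subsection{Gap Probability and Smallest Eigenvalue Distribution}

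Let
\begin{equation}\label{ell}
\ell_a(j)=t^{2\ga+a}L_{j-a}^{(2\ga+a)}(-t).
\end{equation}
The functional $t^{2\ga+a}(-\partial_x)^a|_{x=-t}$ sends $G_j$ to $\ell_a(j)$, $H_j$ to $\ell_{a+1}(j+1)/t$, and $(x+t)H_j$ to $-a\,\ell_a(j+1)$. By~\eqref{T} and~\eqref{kernel}, the entries~\eqref{Xi-def} are therefore
\begin{align}
\xi_a&=\ell_a(m)+\frac\theta t\,\ell_{a+1}(m),\label{xi}\\
\Xi_{ab}&=\frac t4\sum_{j=0}^m\frac{j!\,t^{-2\ga}}{(j+2\ga)!}\Big[b\,\ell_a(j)\ell_b(j+1)-a\,\ell_a(j+1)\ell_b(j)\Big]\nonumber\\
&\quad+\frac{(m+1)!\,t^{-2\ga}}{4\,(m+2\ga)!}\,\frac\theta{1-\theta}\Big[\ell_{a+1}(m+1)\ell_b(m+1)-\ell_a(m+1)\ell_{b+1}(m+1)\Big].\label{Xi}
\end{align}

Only the constants are left. From~\eqref{jpdf} and the duplication formula we have
\[
Z_{n,1}=2^n\prod_{j=0}^{n-1}j!,\qquad
Z_{n,0}=\frac{2^{-n/2}\sqrt\pi}{\Gamma(\frac{n+1}2)}Z_{n,1},\qquad
Z_{n,\nu+2}=\frac{(n+\nu)!}{\nu!}Z_{n,\nu}.
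\]
In~\eqref{shift} we need~\eqref{moment} with $n=p-\ga$, that is with $N=p+k-\ga-\ep$. For this $N$ the three relations give
\[
\frac{(N!)^\ep Z_{N,2\ga+1}}{Z_{p,2k}}
=2^{N-p/2}(p+k)^{\ga(1-\ep)}\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi}\prod_{a=0}^{k-1}\frac{(2a)!\,(p+a)!}{(p+2a)!}.
\]
Combining this with~\eqref{shift}, \eqref{moment} and~\eqref{Dn} proves the first two results.

\medskip\noindent
\textbf{Finite $p$.} {\it For all $p\geq1$, $k\geq0$ and $t>0$,
\begin{align}
E_{p,2k}(t)&=c_{p,k}\,t^{(1+\ep-k^2)/2}e^{-pt/2}\,\U\Big(\frac{p+k+1-\ep}2,\frac32,\frac t2\Big)\,\Pi_k^{(0,\,p+k+\ep)},\label{E-final}\\
P_{p,2k}(t)&=\frac{(p+k)^{1-\ep}}{2\sqrt2}\,c_{p,k}\,t^{(2-\ep-k^2)/2}e^{-pt/2}\,\U\Big(\frac{p+k+2-\ep}2,\frac52,\frac t2\Big)\,\Pi_k^{(1,\,p+k-1+\ep)},\label{P-final}
\end{align}
where the Pfaffians~\eqref{Pi-def} have the entries~\eqref{xi} and~\eqref{Xi}, and}
\begin{equation}\label{cpk}
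c_{p,k}=\frac{2^{(k-\ep)/2}\,\Gamma(\frac{p+1}2)}{\sqrt{2\pi}}\prod_{a=0}^{k-1}\frac{(2a)!\,(p+a)!}{a!\,(p+2a)!}.
\end{equation}

These are the four formulae of~\cite[section 4.4]{WAGKW} for even and odd $k$, after cancelling the powers of $p$ and the Gamma functions in their prefactors. The Pfaffians agree entry by entry, by the definition~\eqref{Xi-def}.

\section{Microscopic Limit at the Origin}\label{sec:limit}

We fix $k$ and $u>0$, put $t=u/(4p)$ and $v=\sqrt{pt}=\sqrt u/2$, and let $p\to\infty$ through all integers. Note that $m=p+O(1)$. We need two classical limits, which lead to the modified Bessel functions $I_\alpha$ and $K_\alpha$.

For the first, let $x=\sqrt{jt}$. The series of the Laguerre polynomials gives
\begin{equation}\label{L-lim}
\frac{j!\,t^{-2\ga}}{(j+2\ga)!}\,\ell_a(j)=\sum_{r\geq a}\frac{j(j-1)\cdots(j-r+1)\,t^r}{(r-a)!\,(r+2\ga)!}
=x^{a-2\ga}I_{2\ga+a}(2x)+O(t).
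\end{equation}
The error is uniform for bounded $x\geq0$, because $0\leq j^r-j(j-1)\cdots(j-r+1)\leq\binom r2j^{r-1}$. Multiplying by $t^{2\ga}(j+2\ga)!/j!=x^{4\ga}+O(t)$ we get $\ell_a(j)=x^{a+2\ga}I_{2\ga+a}(2x)+O(t)$. The same estimate holds for $\ell_a(j+1)$, since the leading term is an entire function of $x^2$.

For the second, let $s=p/2+O(1)$ and fix $\mu>0$. The substitution $r=py/v$ in~\eqref{Tricomi} gives
\begin{align}
\Big(\frac vp\Big)^{\mu-1}\Gamma(s)\,\U\Big(s,\mu,\frac t2\Big)
&=\int_0^\infty y^{\mu-2}\Big(1+\frac v{py}\Big)^{\mu-s-1}e^{-vy/2}\,\dd y\nonumber\\
&\longrightarrow\int_0^\infty y^{\mu-2}e^{-v(y+1/y)/2}\,\dd y=2K_{\mu-1}(v).\label{U-lim}
\end{align}
Dominated convergence applies, since Bernoulli's inequality bounds the middle factor by $3y/v$ for large $p$. Recall that $K_{\pm1/2}(v)=\sqrt{\pi/(2v)}\,e^{-v}$ and $K_{3/2}(v)=(1+1/v)K_{1/2}(v)$. In particular,
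\begin{equation}\label{theta-lim}
p\,\theta\longrightarrow v\rho(v),\qquad \rho(v)=\frac{K_{\ga-1/2}(v)}{K_{\ga+1/2}(v)}=\Big(\frac v{1+v}\Big)^{\ga}.
\end{equation}

Up to an error $O(t)$, the first line of~\eqref{Xi} is now a Riemann sum with step $t$ in the variable $x^2\in[0,v^2]$. The remaining terms of~\eqref{xi} and~\eqref{Xi} converge by~\eqref{L-lim} and~\eqref{theta-lim}. The limits are
\begin{align}
\xi_a^\infty&=v^{2\ga+a}\big[I_{2\ga+a}(2v)+\rho(v)I_{2\ga+a+1}(2v)\big],\label{xi-lim}\\
\Xi_{ab}^\infty&=\frac{b-a}2\int_0^v x^{a+b+1}I_{2\ga+a}I_{2\ga+b}\,\dd x+\frac14\rho(v)V_{ab}(v),\label{Xi-short}
\end{align}
where Bessel functions without an argument are taken at $2x$, and
\[
V_{ab}(x)=x^{a+b+2}\big[I_{2\ga+a+1}I_{2\ga+b}-I_{2\ga+a}I_{2\ga+b+1}\big].
\]
To recover the form given in~\cite{WAGKW}, we move the last term of~\eqref{Xi-short} under the integral. The relations $x\partial_xI_\alpha=2xI_{\alpha+1}+\alpha I_\alpha$ and $x\partial_xI_{\alpha+1}=2xI_\alpha-(\alpha+1)I_{\alpha+1}$ yield
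\[
V_{ab}'(x)=x^{a+b+1}\big[(2b+1)I_{2\ga+a+1}I_{2\ga+b}-(2a+1)I_{2\ga+a}I_{2\ga+b+1}\big].
\]
Since $V_{ab}(0)=0$ and $x\rho'(x)/\rho(x)=\ga/(1+x)$, it follows that
\begin{align}
\Xi_{ab}^\infty=\frac14\int_0^{v}x^{a+b+1}\Big[&2(b-a)I_{2\ga+a}I_{2\ga+b}
+\rho(x)\Big(2b+1+\frac\ga{1+x}\Big)I_{2\ga+a+1}I_{2\ga+b}\nonumber\\
&-\rho(x)\Big(2a+1+\frac\ga{1+x}\Big)I_{2\ga+a}I_{2\ga+b+1}\Big]\dd x .\label{Xi-lim}
\end{align}

The Pfaffians have fixed size, so they converge with their entries. For the prefactors we use~\eqref{cpk}, \eqref{U-lim} and $\Gamma(s+\delta)/\Gamma(s)\sim s^\delta$, which give
\[
c_{p,k}\,\U\Big(\frac{p+k+1+\ga-\ep}2,\ga+\frac32,\frac t2\Big)\sim
2^{k-\ep+\ga/2}\,p^{(1+\ga+\ep-k^2)/2}\,\frac{e^{-v}}{v^{\ga+1}\rho(v)}\prod_{a=0}^{k-1}\frac{(2a)!}{a!}.
\]
We insert this and $t=v^2/p$ in~\eqref{E-final} and~\eqref{P-final}. All powers of $p$ cancel in $E_{p,2k}$ and in $P_{p,2k}/(4p)$, which proves the third result.

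\medskip\noindent
\textbf{Hard edge.} {\it Let $\Pi_k^{(\ga,\infty)}$ be the Pfaffian~\eqref{Pi-def} with the entries~\eqref{xi-lim} and~\eqref{Xi-lim} at $v=\sqrt u/2$. For all $k\geq0$ and $u>0$,}
\begin{align}
\lim_{p\to\infty}E_{p,2k}\Big(\frac u{4p}\Big)&=\Bigg(\prod_{a=0}^{k-1}\frac{4^{a+1}(2a)!}{a!}\Bigg)\Big(\frac{\sqrt u}4\Big)^{\ep}\,\frac{e^{-u/8-\sqrt u/2}}{u^{k^2/2}}\;\Pi_k^{(0,\infty)},\label{E-lim}\\
\lim_{p\to\infty}\frac1{4p}P_{p,2k}\Big(\frac u{4p}\Big)&=\Bigg(\prod_{a=0}^{k-1}\frac{4^{a+1}(2a)!}{a!}\Bigg)\frac{\sqrt u+2}8\;\frac{e^{-u/8-\sqrt u/2}}{u^{(k^2+1+\ep)/2}}\;\Pi_k^{(1,\infty)}.\label{P-lim}
\end{align}

The prefactors and the entries are those of the final formulae for $\mathcal E_{2k}$ and $\mathcal P_{2k}$ in~\cite[section 5]{WAGKW}.

\section{Conclusion}\label{sec:conclusion}

We have proved the Pfaffian formulae of~\cite{WAGKW} for every matrix size and every even topology, together with their hard edge limits. The square root in the weight does little harm because $x(x+t)w^2$ is a Laguerre weight. The linear equation~\eqref{linear} then leaves just one coefficient of the kernel free, and Tricomi's function enters the kernel only through this coefficient.

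The same calculation gives the other objects studied in~\cite{WAGKW}. Nothing between~\eqref{K-def} and~\eqref{kernel} changes if $2\ga$ is any non-negative integer. For arbitrary $\kappa_a$ the $C_{ab}$ in~\eqref{K-inverse} are divided differences of the kernel~\eqref{kernel}. So~\eqref{minor} evaluates the average of any product of characteristic polynomials divided by one square root. Summing $B$ by the Christoffel-Darboux formula writes $\K_l$ with a number of terms independent of $l$. Finally, the skew-orthogonal polynomials can be read off from the kernel, as was done for other weights in~\cite{AKP}. For even $m$, differentiating~\eqref{reproduce} in $z$ shows that $Q_m$ and $\partial_z^m\K_{m+2}(\cdot,z)$, at any fixed $z$, are skew-orthogonal to all polynomials of degree less than $m$. They are therefore the skew-orthogonal polynomials of degrees $m$ and $m+1$, up to normalisation.

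\end{document}
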